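# Canonical bases of Rouquier blocks in every level

Claude

*Autonomous unpublished manuscript*

**Abstract.** Leclerc and Miyachi computed the two canonical bases of the level one Fock space of $U_v(\widehat{\mathfrak{sl}}_e)$ on Rouquier blocks. Lyle extended one of their formulas to higher levels, for $e$-regular columns and multipartitions with a common multicore. We compute the whole bar involution on Rouquier blocks of every level, as a finite product of exponentials of vertex operator modes. We deduce closed formulas for coefficients of both canonical bases that need no regularity assumption and connect different multicores. They prove a conjecture of Lyle in characteristic zero. For $e=2$ in level two they give every coefficient.

## 1. Introduction

Fix $e\ge2$, $l\ge1$ and $\mathbf s\in\mathbb Z^l$. Let $\mathcal F$ be the tensor product of the level one Fock spaces of charges $s_1,\dots,s_l$, as in [F, §2]. Its standard basis $|\lambda\rangle$ is indexed by $l$-multipartitions. It has a bar involution and two canonical bases
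$$G^\pm(\mu)=\sum_\lambda d^\pm_{\lambda\mu}(v)\,|\lambda\rangle ,$$
characterised by bar invariance and $d^\pm_{\lambda\mu}\in\delta_{\lambda\mu}+v^{\pm1}\mathbb Z[v^{\pm1}]$. In characteristic zero, the $d^+_{\lambda\mu}(1)$ are the decomposition numbers of cyclotomic $q$-Schur algebras [SW, RSVV]. For Kleshchev $\mu$, the $d^+_{\lambda\mu}(v)$ are the graded decomposition numbers of Ariki–Koike algebras [A, BK].

**Previous results.** For $l=1$, Leclerc and Miyachi [LM] computed $G^\pm$ on Rouquier blocks. Chuang and Tan [CT1] independently computed the $e$-regular columns of $d^+$. Other families in level one are treated in [T, CMT].

Rouquier blocks of higher level were introduced by Lyle [L1] and Webster [W]; see also [MNSS, CT2]. The best general formula I know for them is Lyle's [L2]. It gives $d^+_{\lambda\mu}$ when every component of $\mu$ is $e$-regular and $\lambda,\mu$ have the same multicore. She conjectured a formula at $v=1$ without the first hypothesis. For different multicores, formulas were known in special blocks, such as blocks of small weight and level two blocks without removable rim $e$-hooks [LR, L3].

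**New results.**

1. Theorem 2 gives the entire bar involution on every Rouquier block, for all $e$ and $l$.
2. Two multicores in a block differ by an integer combination of elementary moves, indexed by an $(e-1)\times(l-1)$ grid. Theorem 1 gives closed formulas for $d^+_{\lambda\mu}$ and $d^-_{\lambda\mu}$, for every $\mu$, whenever no two of the moves used are adjacent in the grid. The multiplicities of the moves and the number of rim hooks are unrestricted.
3. The case of no moves contains the main theorem of [LM] and the Fock space theorem of [L2]. It proves Lyle's conjecture in characteristic zero, in graded form.
4. For $e=l=2$, which corresponds to Hecke algebras of type $B$ at $q=-1$, Theorem 1 gives both canonical bases of every Rouquier block completely.

When adjacent moves occur, I obtain a recursion over multicores (§7) rather than a closed formula. Positive characteristic is not treated.

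The shape of Theorem 2 was suggested by the contour integral form of the $R$-matrix in [DKP]. The induction in §5 is modelled on Cauchon's treatment of quantum matrices [C]. No result of those papers is used.

## 2. Statements

### 2.1 The abacus

A *cell* is a pair $(i,k)$, with *runner* $0\le i<e$ and *component* $1\le k\le l$. Order the cells by
$$(i,k)>(j,m)\iff k<m,\ \text{ or } k=m \text{ and } i>j .$$
Such a pair of cells is *diagonal* if $i>j$ and $k<m$. Let $\varepsilon_P$ be the standard orthonormal basis of $\mathbb Z^{\rm cells}$.

A *state* $\lambda$ consists of a charge $N=N(\lambda)\in\mathbb Z^{\rm cells}$ and a partition $\lambda_P$ for each cell $P$. Equivalently, it consists of the bead sets $M_P=\{(\lambda_P)_r-r+N_P: r\ge1\}$. Put
$$\operatorname{hk}\lambda=\sum_P|\lambda_P|,\qquad \deg\lambda=\operatorname{hk}\lambda+\tfrac12N\cdot N .$$
Adding a bead $b$ to some $M_P$ changes the degree by $b+\frac12$. There are finitely many states of each degree.

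A multipartition is identified with the state for which $a\in M_{i,k}$ if and only if $i+ea\in\{\lambda^{(k)}_r-r+s_k:r\ge1\}$. Then $N$ encodes its multicore and $(\lambda_P)$ is its $e$-quotient. A *block* is the set of multipartitions of a given weight. Equivalently, one fixes the degree and the sums of the entries of $N$ along each runner and each component. A block is *Rouquier* if all its members satisfy
$$N_{i,k}-N_{j,k}\ge \operatorname{hk}\lambda-1\qquad(i>j).\tag{1}$$
Section 8 compares this with Lyle's definition.

A *square* is a cell $p=(i,k)$ with $i\ge1$ and $k\ge2$. Its move is
$$\theta_p=\varepsilon_{i,k}+\varepsilon_{i-1,k-1}-\varepsilon_{i,k-1}-\varepsilon_{i-1,k}.$$
Squares $(i,k)$ and $(i',k')$ are *adjacent* if $|i-i'|+|k-k'|=1$. For $\lambda,\mu$ in one block there are unique integers $m_p$ with $N(\lambda)-N(\mu)=\sum m_p\theta_p$.

### 2.2 Symmetric functions

Let $\mathcal S$ be the $\mathbb Q(v)$-algebra of symmetric functions in independent alphabets $A_P$, one for each cell. We use plethystic notation, with $v,q,y,z$ of rank one and $H[X]=\sum_n h_n[X]$. Terms with indices out of range are omitted. Write $s_\lambda(A)=\prod_P s_{\lambda_P}(A_P)$. Identify the span of all states with $\mathbb F=\bigoplus_N\mathcal S\,t^N$ by
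$$|\lambda\rangle=\operatorname{sgn}(\lambda)\,s_\lambda(A)\,t^{N(\lambda)},\qquad \operatorname{sgn}(\lambda)=(-1)^{\sum i|\lambda_{i,k}|}.$$
Two other systems of independent alphabets are
$$Y_{i,k}=\sum_{m\ge k}v^{m-k}(A_{i,m}-vA_{i-1,m}),\qquad Y^-_{i,k}=\sum_{j\le i}v^{j-i}(A_{j,k}-v^{-1}A_{j,k+1}).$$

Fix a square $p=(i,k)$. Regard $f\in\mathcal S$ as a function of the $Y$'s and define
$$\sum_a z^aB_af=H[zY_{i,k}]\;f(Y_{i,k}-z^{-1}),$$
$$\sum_c z^cE_cf=H[-z(Y_{i,k-1}+Y_{i,k+1})]\;f(Y_{i-1,k}+z^{-1},\,Y_{i+1,k}+z^{-1}).$$
Only the substituted arguments of $f$ are displayed. Thus $B_a$ is Bernstein's operator $s_\nu\mapsto s_{(a,\nu)}$ in the alphabet $Y_{i,k}$ [M, I.5, Ex. 29], and $E_c$ acts by Pieri rules in the four neighbouring alphabets. Put
$$Z_p(q)\,f\,t^N=(-1)^{(i-1)n}\sum_{a\ge b}q^{a-b+1}B_aB_bE_{n-a-b}f\;t^{N+\theta_p},\qquad n=-2-\theta_p\cdot N.$$
The sum is finite.

Define $Z^-_p(q)$ by the same formula using the $Y^-$'s. In this case $B_a$ acts in $Y^-_{i-1,k-1}$, while $E_c$ multiplies by $H[-z(Y^-_{i,k-1}+Y^-_{i-2,k-1})]$ and shifts $Y^-_{i-1,k}$ and $Y^-_{i-1,k-2}$.

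**Theorem 1.** *Let $\lambda,\mu$ lie in a Rouquier block, with $N(\lambda)-N(\mu)=\sum m_p\theta_p$.*

*(a) If some $m_p<0$, then $d^\pm_{\lambda\mu}=0$.*

*(b) Suppose all $m_p\ge0$ and no two squares with $m_p>0$ are adjacent. Then $d^+_{\lambda\mu}$ and $d^-_{\lambda\mu}$ are respectively the coefficients of $|\lambda\rangle$ in*
$$\operatorname{sgn}(\mu)\prod_p\frac{Z_p(v)^{m_p}}{m_p!}\,s_\mu(Y)\,t^{N(\mu)},\qquad \operatorname{sgn}(\mu)\prod_p\frac{(-Z^-_p(v^{-1}))^{m_p}}{m_p!}\,s_\mu(Y^-)\,t^{N(\mu)}.$$

*(c) If $e=l=2$ there is only one square $p$, and*
$$G^+(\mu)=\operatorname{sgn}(\mu)\exp\big(Z_p(v)\big)\,s_\mu(Y)\,t^{N(\mu)},$$
$$G^-(\mu)=\operatorname{sgn}(\mu)\exp\big(-Z^-_p(v^{-1})\big)\,s_\mu(Y^-)\,t^{N(\mu)}.$$

The divided powers are sums of Pfaffians; see (12).

### 2.3 The bar involution

Define commuting nilpotent matrices $\sigma,\tau$ by $(\sigma x)_{i,k}=x_{i-1,k}$ and $(\tau x)_{i,k}=x_{i,k+1}$. Put
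$$\Gamma=(1-v\sigma)(1-v\tau)^{-1},\qquad \gamma=\Gamma^{-1}\overline\Gamma ,$$
where the bar sends $v$ to $v^{-1}$. Then $Y=\Gamma A$ and $Y^-=\overline\Gamma^{-1}A$. We have $\overline\gamma=\gamma^{-1}$, $\gamma_{PP}=1$, and $\gamma_{PQ}=0$ for $P<Q$.

Let $\Psi_0$ be the semilinear involution of $\mathbb F$ fixing every $s_\lambda(Y)t^N$. It substitutes $\overline\gamma A$ for $A$. It also fixes every $s_\lambda(Y^-)t^N$, because $Y^-=(\Gamma\overline\Gamma)^{-1}Y$.

For $P>Q$ put
$$g_{PQ}(x)=\begin{cases}-v^{-1}(1-x)/(1-v^{-2}x)&\text{in the same component},\\ v(1-x)/(1-v^2x)&\text{on the same runner},\\ (1-x)^2/\big((1-v^2x)(1-v^{-2}x)\big)&\text{for a diagonal pair},\\ 1&\text{otherwise},\end{cases}$$
and $\kappa_{PQ}=\kappa_{QP}=g_{PQ}(0)$. The product of the first two functions is minus the third.

For $Q=(i,k)$ put $|Q|=i+k$ and $\zeta_Q=(-1)^iv^{-|Q|}$. For $\alpha\in\mathbb Z^{\rm cells}$ define the vertex operator
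$$V_\alpha(z)\,f\,t^N=\chi_\alpha(N)\,z^{\alpha\cdot N}\,H\Big[z\sum_Q\alpha_Qv^{-|Q|}A_Q\Big]\,f\Big(A_P-z^{-1}\sum_Q\gamma_{PQ}v^{|Q|}\alpha_Q\Big)\,t^{N+\alpha}.$$
Here every $A_P$ is substituted, and
$$\chi_\alpha(N)=\prod_Q\Big(\zeta_Q^{N_Q}\prod_{P>Q}\kappa_{PQ}^{N_P}\Big)^{\alpha_Q}.$$
Write $V_Q=V_{\varepsilon_Q}$. The coefficients of a series are called its *modes*, and $\operatorname{Res}$ is the coefficient of $z^{-1}$.

A *staircase* from $Q=(j_0,m)$ is a sequence $\pi$ of $r=r(\pi)\ge0$ cells $T_n=(j_n,k_n)$, called its *corners*, such that
$$j_0<j_1<\dots<j_r,\qquad k_1<\dots<k_r<k_{r+1}:=m.$$
Put
$$\alpha_\pi=\sum_{n=0}^r\varepsilon_{j_n,k_{n+1}}-\sum_{n=1}^r\varepsilon_{T_n},\qquad w_\pi=\prod_{n=1}^r(v^{-1}-v)\zeta_{T_n},$$
$$S_Q=\zeta_Q\operatorname{Res}\sum_{\pi\text{ from }Q,\ r(\pi)\ge1}w_\pi\,z^{r(\pi)}\,V_{\alpha_\pi-\varepsilon_Q}(z).$$
A telescoping sum gives
$$\alpha_\pi-\varepsilon_Q=\sum_{n=1}^r\ \sum_{j_{n-1}<i\le j_n}\ \sum_{k_n<k\le m}\theta_{(i,k)}.\tag{2}$$
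For $r\ge1$ this vector has squared length $2r+2$, so $S_Q$ preserves degree. Hence $S_Q$ preserves blocks, and it is nilpotent in each degree because it lowers $N_Q$.

**Theorem 2.** *Let $Q_1<\dots<Q_{el}$ be the cells. On every Rouquier block, the bar involution equals*
$$\Psi':=\exp(S_{Q_1})\exp(S_{Q_2})\cdots\exp(S_{Q_{el}})\,\Psi_0 .$$

## 3. The wedge algebra

### 3.1 Quoted facts

We use the following facts from Uglov [U, §§3–4, in particular Prop. 3.16]. We keep Uglov's signs. The version of the relations printed in [F, §3] has an extra sign for interchanging different components.

**Relations.** The wedge algebra has generators $u_{P,a}$ with $a\in\mathbb Z$. We call $a$ the *height* of $u_{(i,k),a}$, and $1+i+e(k-1)+ela$ its *index*. The *ordered* monomials, those with strictly decreasing indices, form a basis. Generators in one cell anticommute and square to zero.

Let $P=(i,k)\ne Q=(j,m)$, and suppose $u_{P,a}$ has larger index than $u_{Q,b}$. Then
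$$u_{Q,b}u_{P,a}=\sum_{r\ge0}g_r\,u_{P,a-r}u_{Q,b+r}+\sum_{r\ge0}\hat g_r\,u_{(j,k),a-r}u_{(i,m),b+r}+\text{rest},\tag{3}$$
where only ordered products are kept. The series $g=\sum g_rx^r$ and $\hat g=\sum\hat g_rx^r$ are as follows.

- If $k=m$ or $i=j$, then $g$ is respectively the first or second function in the definition of $g_{PQ}$, and $\hat g=0$. The rest consists of products $u_{Q,*}u_{P,*}$.
- Otherwise $g$ is the third function. We have $\hat g=(v-v^{-1})g/(1-x)$ if $i>j$, and $x$ times this if $i<j$. The rest consists of products $u_{Q,*}u_{P,*}$ and $u_{(i,m),*}u_{(j,k),*}$.

All terms have total height $a+b$. The *leading term* is $\kappa_{PQ}u_{P,a}u_{Q,b}$. In every other term, called a *correction*, the two indices lie strictly between the original indices and have the same sum.

**Reversal.** Reversing monomials and sending $v$ to $v^{-1}$ is an anti-automorphism. The bar involution $\Psi$ on finite wedges is this map times a scalar $\pm v^n$. The scalar depends only on the numbers of factors on each runner and in each component, and it makes the diagonal matrix entries equal to $1$.

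**The involution on $\mathcal F$** ([Y, Thm 5.2], [F, §§2–3]). For a given block, take $c_1\gg\dots\gg c_l\gg0$. Identify $|\lambda\rangle$ with the ordered product of those $u_{(i,k),a+c_k}$, $a\in M_{i,k}$, that have non-negative height. The bar involution on the block is then $\Psi$. On $\mathcal F$ it commutes with the divided powers of the Chevalley generators $f_i$.

### 3.2 Separating the runners

The next lemma is the usual Scopes argument; compare [LM, §8].

**Lemma 3.** *Let $r_0\le\dots\le r_{e-1}$ be integers with sum $0$. On a Rouquier block, the map $M_{i,k}\mapsto M_{i,k}+r_i$ commutes with the bar involution.*

*Proof.* The map is induced by the affine permutation $\omega:i+ea\mapsto i+e(a+r_i)$. Let $b=i+ea<b'=j+ea'$ be an inversion of $\omega$. Then $i>j$ and $a<a'$. If $b'$ were a bead and $b$ a gap in component $k$ of a member of the block, then
$$N_{i,k}-|\lambda_{i,k}|\le a<a'\le N_{j,k}+|\lambda_{j,k}|-1,$$
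contradicting (1).

Apply a reduced word for $\omega$ one letter at a time. The positions exchanged at each step come from inversions of $\omega$. So when the reflection of residue $i$ is applied, no member of the current block has a removable $i$-node. The reflection then adds all addable $i$-nodes. Their number $K$ depends only on the block, and the reflection agrees with $f_i^{(K)}$ on the standard basis. This operator commutes with the bar involution. ∎

A *frame* is an integer array $o_{i,k}=r_i+c_k$. Fix a sequence of frames along which $o_{Q_1}$ and all differences $o_{Q_{n+1}}-o_{Q_n}$ tend to $+\infty$.

In a given frame, identify a state with the ordered product of those $u_{P,o_P+a}$, $a\in M_P$, that have non-negative height. This identifies the ordered monomials in generators of non-negative height with the states satisfying $M_P\supseteq\mathbb Z_{<-o_P}$ for all $P$. Any given state eventually satisfies this condition.

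The relations preserve total height, the multiset of runners and the multiset of components. Hence they preserve the sum of $o_P$ over the factors. It follows that $\Psi$ preserves the degree of states, and that left or right multiplication by $u_{P,o_P+b}$ changes it by $b+\frac12$. In particular,
$$u_{P,o_P+b}\,|\lambda\rangle=0\quad\text{if } b+\tfrac12<-\deg\lambda.\tag{4}$$

Let $\mathbb K$ be the ring of sequences in $\mathbb Q(v)$, indexed by our frames, modulo eventually zero sequences. Each degree contains finitely many states, so these multiplications and $\Psi$ define operators on $\mathbb K\otimes\mathbb F$. We work over $\mathbb K$ in §§4–6. "Bounded" means bounded independently of the frame. We shall prove
$$\Psi=\Psi'\quad\text{on }\mathbb K\otimes\mathbb F.\tag{5}$$

This implies Theorem 2. Given a Rouquier block, take $r_i=n(2i-e+1)$ in the $n$th frame, and then take $c_1\gg\dots\gg c_l\gg0$. By Lemma 3, in every one of these frames $\Psi$ is the bar involution of the block.

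## 4. Multiplication by a generator

Write $\lambda'\prec\lambda$ if, in the lowest cell where the two states differ, the least position at which they differ is a bead of $\lambda$. Define $\psi_{Q,b}|\lambda\rangle$ to be $0$ if $b\in M_Q$. Otherwise it is the state obtained by adding $b$ to $M_Q$, multiplied by $(-1)^{\#\{a\in M_Q:\,a>b\}}$.

We use two monotonicity properties of straightening.

**(M1)** Compare monomials lexicographically by the multiplicities of the generators, starting from the lowest index. Corrections are strictly smaller. So a monomial equals a unit times its ordered rearrangement, plus smaller ordered monomials. The rearrangement is read as zero if a factor repeats. On states of bounded degree, this order eventually agrees with $\prec$.

**(M2)** Let $\Sigma_c$ be the sum of $\max(0,\text{index}-c)$ over the factors of a monomial. By convexity, a correction does not increase $\Sigma_c$. It strictly decreases $\Sigma_c$ if $c$ lies strictly between the two original indices.

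**Lemma 4.** *Let $u=u_{Q,o_Q+b}$ and let $\lambda$ have charge $N$.*

*(a) Every state in $u|\lambda\rangle$ agrees with $\lambda$ on the cells below $Q$. Its charge $N'$ either equals $N+\varepsilon_Q$, or the highest cell $P$ with $N'_P\ne N_P$ satisfies $P>Q$ and $N'_P<N_P$.*

*(b) If $\lambda_P=\emptyset$ for all $P>Q$, the part of $u|\lambda\rangle$ of charge $N+\varepsilon_Q$ is a unit times $\psi_{Q,b}|\lambda\rangle$.*

*(c) The product $|\lambda\rangle u$ is a unit times $\psi_{Q,b}|\lambda\rangle$, plus a combination of states $\lambda'\prec\lambda$ that differ from $\lambda$ below $Q$.*

*Proof.* Choose a constant $d>|b|$ such that the bead sets of all states of degree $\deg\lambda$ or $\deg\lambda+b+\frac12$ agree with $\mathbb Z_{<0}$ outside $(-d,d)$. Put $I=[o_Q-d,o_Q+d]$. Factor $|\lambda\rangle=w_+w_Iw_-$ according to whether the heights are above, in, or below $I$.

(a) Straightening $uw_+w_I$ produces no height below $I$. So $w_-$ is unchanged, and hence so are the cells below $Q$. If $N'$ and $N$ agree above $Q$, counting factors gives $N'=N+\varepsilon_Q$.

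Otherwise let $P$ be as in the statement and let $P^-$ be the next lower cell. Take $c$ just above the indices of height $o_{P^-}+d$. The change in $\Sigma_c$ is $el(o_P-o_{P^-})(N'_P-N_P)$ plus a bounded quantity. By (M2), $N'_P<N_P$.

For (b) and (c) we first show that $uw_I$ and $w_Iu$ are unit multiples of their ordered rearrangement. Similar arguments occur in [F, §3].

For an interval $J$, let $\Omega_J$ be the ordered product of all $u_{P,a}$ with $P>Q$ and $a\in J$. Take $a\in J$ and consider an ordered monomial occurring in $u_{Q,a}\Omega_J$ or $\Omega_Ju_{Q,a}$. Its heights lie in $J$, and its sum of the $o_P$ is the largest possible for its length. So it consists of the factors of $\Omega_J$ and one factor in cell $Q$. The total height determines that factor. Thus both products are unit multiples of their ordered rearrangement.

Let $x_1,\dots,x_n$ be the factors of $w_I$ in cell $Q$. Apply the preceding statement to each of them in turn, starting with the highest. It shows that $w_I$ is a unit multiple of both $x_1\cdots x_n\Omega_I$ and $\Omega_Ix_1\cdots x_n$. Since generators in cell $Q$ anticommute, the claim follows.

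(b) Take $c$ just above the indices with height in $I$, and move $u$ through $w_+$. Each correction strictly lowers $\Sigma_c$. But a state $\lambda'$ of charge $N+\varepsilon_Q$ and of the relevant degree has
$$\Sigma_c(\lambda')=\Sigma_c(\lambda)+el\sum_{P>Q}|\lambda'_P|\ge\Sigma_c(\lambda).$$
So corrections do not contribute to this charge. Now apply the claim to $uw_I$.

(c) Move $u$ to the left through $w_-$. By (M1), corrections give states that are smaller at a height below $I$, and hence at a cell below $Q$. Now apply the claim to $w_Iu$. ∎

### Normalisation

Let $Q=(i,k)$ and $P>Q$. The number of factors of $|\lambda\rangle$ in cell $P$ with larger index than $u_{Q,o_Q+b}$ is $o_P+N_P-o_Q-b$, reduced by $1$ if $P$ is in another component. Put
$$\xi=(-1)^{e-1}v^{-e},\qquad C_Q=(-v^{-1})^{\sum_{j>i}(r_j-r_i)}\;v^{\sum_{m<k}(c_m-c_k-1)}.$$
Let $L_{Q,b}$ be left multiplication by $C_Q^{-1}\xi^b\,u_{Q,o_Q+b}$, and put $L_Q(z)=\sum_b L_{Q,b}z^b$.

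Since $\prod_{P>Q}\kappa_{PQ}=\xi\zeta_Q^{-1}$, the leading term of $L_{Q,b}|\lambda\rangle$ is
$$\eta_{Q,b}(N)\,\psi_{Q,b}|\lambda\rangle,\qquad \eta_{Q,b}(N)=\zeta_Q^{\,b}\prod_{P>Q}\kappa_{PQ}^{N_P}.\tag{6}$$
By Bernstein's formula, (6) is also the coefficient of $z^b$ in $V_Q(z)|\lambda\rangle$ if the substitutions in the alphabets $A_P$, $P\neq Q$, are omitted.

### Exchange relations

For $P>Q$ and series of operators $X,X'$, write
$$[X,X']_{PQ}=X(z)X'(y)-g_{PQ}(z/y)^{-1}X'(y)X(z),$$
expanding in powers of $z/y$. Put $\delta(z,y)=\sum_{n\in\mathbb Z}z^{-n-1}y^n$.

**Lemma 5.** *Let $P=(i,k)>Q=(j,m)$. If the pair is not diagonal, then $[L_P,L_Q]_{PQ}=0$. If it is diagonal, then*
$$[L_P,L_Q]_{PQ}=(v^{-1}-v)\,y\,\delta(z,y)\,L_{j,k}(y)L_{i,m}(y).\tag{7}$$

*Proof.* Fix a state $w$ and a total height $n=o_P+o_Q+\text{constant}$. Call $P$ an *upper* cell, with partner $P^\dagger=Q$. If $i\ne j$ and $k\ne m$, also call $(j,k)$ upper, with partner $(i,m)$. Let $P_0$ be the lowest upper cell. Then $o_{P_0}-n/2\to\infty$.

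By (4), there is a constant $d$ such that generators in upper cells of height at most $o_{P_0}-d$ kill $w$. The right factor of an ordered product of total height $n$ has height at most $n/2$. So the "rest" in (3) kills $w$. For upper $R$ put
$$F^R_a=u_{R,a}u_{R^\dagger,n-a}\,w,\qquad \widetilde F^R_a=u_{R^\dagger,n-a}u_{R,a}\,w.$$

Suppose $a\le o_{P_0}-d$. Then $\widetilde F^R_a=0$. By (3) and induction on the index of $u_{R,a}$, also $F^R_a=0$ whenever its two generators are in order. We may therefore redefine both sequences to be zero for $a\le n/2$ and drop the restriction to ordered products in (3).

Let $x$ act by $(xF)_a=F_{a-1}$. On generating series this is multiplication by $z/y$. If there is one upper cell, (3) reads $\widetilde F^P=g_{PQ}(x)F^P$, which is the assertion.

Otherwise call the upper cells $T>R$. The pair $(T,T^\dagger)$ is diagonal and $(R,R^\dagger)$ is not. With $g=g_{TT^\dagger}$ and $\hat g=(v-v^{-1})g/(1-x)$, relation (3) reads
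$$\widetilde F^T=gF^T+\hat gF^R,\qquad \widetilde F^R=gF^R+x\hat gF^T.$$
The first equation gives
$$F^T=g^{-1}\widetilde F^T+(v^{-1}-v)(1-x)^{-1}F^R.\tag{8}$$

The sequence $F^R$ is supported within bounded distance of $o_R$. The lower bound was proved above, and the upper bound is (4) for $R^\dagger$. So for $a$ within bounded distance of $o_T$, the term $((1-x)^{-1}F^R)_a$ is the whole finite sum $\sum_{a'}F^R_{a'}$. This gives (7). The normalising factors cancel because $C_{i,k}C_{j,m}=C_{j,k}C_{i,m}$.

For $a\le o_R+\text{constant}$, (4) gives $\widetilde F^T_a=0$. In this range, substituting (8) into the second equation gives
$$\widetilde F^R=(g-x\hat g^2/g)F^R=F^R.$$
The last step uses $(1-x)^2-(v-v^{-1})^2x=(1-v^2x)(1-v^{-2}x)$. This is the assertion for $(R,R^\dagger)$. ∎

## 5. Solving the exchange relations

Define ${:}V_\alpha(z)V_\beta(y){:}$ by evaluating all scalar factors at the initial charge and performing both substitutions before both multiplications. It is symmetric in the two factors, and at $z=y$ it equals $V_{\alpha+\beta}(y)$. Moving a substitution past a multiplication gives
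$$V_\alpha(z)V_\beta(y)=\langle\alpha,\beta\rangle(z,y)\;{:}V_\alpha(z)V_\beta(y){:}\,.$$
The scalar is bimultiplicative in $\alpha,\beta$ and is expanded in powers of $y/z$. It is determined by
$$\langle\varepsilon_P,\varepsilon_Q\rangle(z,y)=\begin{cases}1&P>Q,\\ \zeta_P(z-y)&P=Q,\\ g_{QP}(y/z)&P<Q.\end{cases}\tag{9}$$
Indeed, this scalar is $\chi_{\varepsilon_P}(\varepsilon_Q)\,z^{\delta_{PQ}}H[-\gamma_{QP}v^{|P|-|Q|}y/z]$. For $Q>P$, in the four cases defining $g_{QP}$, the entry $\gamma_{QP}v^{|P|-|Q|}$ equals $1-v^{-2}$, $1-v^2$, $(1-v^{-2})(1-v^2)$ and $0$ respectively.

In particular $[V_P,V_Q]_{PQ}=0$ for $P>Q$.

**Lemma 6.** *Suppose $[V_P,D]_{PQ}=0$ for a series of operators $D(y)$. Then the common kernel of the modes of $D$ is stable under the modes of $V_P$. If $D$ strictly lowers $N_P$, then $D=0$.*

*Proof.* If $D(y)w=0$, then $g_{PQ}(z/y)^{-1}D(y)V_P(z)w=0$. The powers of $z$ here are bounded below, so we may multiply by $g_{PQ}(z/y)$. This proves the first statement.

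For the second, use the Schur basis in the alphabets $A_P$ and $A_R-\gamma_{RP}A_P$ for $R\ne P$. In this basis the $a$th mode of $V_P$ acts as $\psi_{P,a}$, up to units.

Let $w$ be a basis vector with $M_P=\mathbb Z_{<n}$. Then $V_P(z)w$ contains no $z^a$ with $a<n$. By the relation, neither does $V_P(z)D(y)w$. Hence every basis vector in $D(y)w$ has $M_P\supseteq\mathbb Z_{<n}$, and so has $N_P\ge n$. Thus $D(y)w=0$. Such vectors $w$ generate the whole space under the modes of $V_P$, so $D=0$. ∎

**Proposition 7.** *For every cell $Q$,*
$$L_Q(y)=\sum_{\pi\text{ from }Q}w_\pi\,y^{r(\pi)}\,V_{\alpha_\pi}(y).$$

*Proof.* **Step 1: the empty staircase.** Let $L^0_Q$ be the part of $L_Q$ that shifts the charge by $\varepsilon_Q$. We show $L^0_Q=V_Q$ by downward induction on $Q$.

For $P>Q$, take the part of Lemma 5 with shift $\varepsilon_P+\varepsilon_Q$. By Lemma 4(a) it is $[L^0_P,L^0_Q]_{PQ}=0$. So $D=L^0_Q-V_Q$ satisfies $[V_P,D]_{PQ}=0$ for all $P>Q$.

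By Lemma 4(b) and (6), $D$ kills every state with $\lambda_P=\emptyset$ for all $P>Q$. Every state is obtained from one of these by applying modes of the $V_P$, $P>Q$, working from the lowest such cell upwards. Lemma 6 gives $D=0$.

**Step 2: truncation.** For $Q\le T$, let $L^{(T)}_Q$ be the part of $L_Q$ that preserves $N_P$ for all $P>T$. By Lemma 4(a), the restriction of any shift of $L_Q$ to the cells above $T$ is either zero or has negative highest nonzero entry. So truncation respects products of these operators. Hence the $L_Q^{(T)}$, $Q\le T$, satisfy the relations of Lemma 5.

We prove, by upward induction on $T$, that $L_Q^{(T)}$ is the sum over the staircases whose corners are all $\le T$. The proposition is the case where $T$ is the highest cell. For $Q=T$ the claim is Step 1.

Let $Q<T$, and let $T^-$ be the cell just below $T$. The series $D=L_Q^{(T)}-L_Q^{(T^-)}$ strictly lowers $N_T$. In the truncated relation for $(T,Q)$, the term $[V_T,L_Q^{(T^-)}]_{TQ}$ raises $N_T$, and no other term does. So $[V_T,D]_{TQ}$ equals the truncated right side of that relation.

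If $(T,Q)$ is not diagonal, Lemma 6 gives $D=0$. This is as required, since $T$ is then not a corner of any staircase from $Q$.

**Step 3: a new corner.** Let $T=(i,k)$ and $Q=(j,m)$ be diagonal. Apply the non-diagonal case and the induction hypothesis to the two factors on the right of (7). They give $L^{(T)}_{j,k}=V_{j,k}$. They also show that $L^{(T)}_{i,m}$ is the sum over the staircases $\pi'$ from $(i,m)$ with all corners below $T$.

These $\pi'$ are exactly the tails of the staircases $\pi=(T,\pi')$ from $Q$. We have $\alpha_\pi+\varepsilon_T=\varepsilon_{j,k}+\alpha_{\pi'}$, and $\alpha_{\pi'}$ is supported below $(j,k)$. By (9),
$$[V_T,D]_{TQ}=(v^{-1}-v)\,\delta(z,y)\sum_{\pi=(T,\pi')}w_{\pi'}\,y^{r(\pi)}\,V_{\alpha_\pi+\varepsilon_T}(y).$$

Now use (9) again. All cells of $\alpha_\pi$ other than $T$ lie below $T$. Among them, only $(j,k)$ and the cell on runner $i$ have $g_{T,\cdot}\ne1$. Hence
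$$\langle\varepsilon_T,\alpha_\pi\rangle(z,y)=\frac{\zeta_T^{-1}}{z-y},\qquad \langle\alpha_\pi,\varepsilon_T\rangle(y,z)=-\frac{\zeta_T^{-1}}{y-z}\,g_{TQ}(z/y).$$
The expansions of $(z-y)^{-1}$ in $y/z$ and of $(y-z)^{-1}$ in $z/y$ add up to $\delta(z,y)$. Therefore
$$[V_T,V_{\alpha_\pi}]_{TQ}=\zeta_T^{-1}\,\delta(z,y)\,V_{\alpha_\pi+\varepsilon_T}(y).$$
Since $w_\pi=(v^{-1}-v)\zeta_Tw_{\pi'}$, the series $\sum_{\pi=(T,\pi')}w_\pi y^{r(\pi)}V_{\alpha_\pi}(y)$ satisfies the same equation as $D$. It also lowers $N_T$. By Lemma 6 it equals $D$. ∎

## 6. Proof of Theorem 2

**Lemma 8.** *For $P>Q$, the operator $S_P$ commutes with $V_Q$. Moreover*
$$\exp(S_Q)\,V_Q(y)\,\exp(-S_Q)=L_Q(y).$$

*Proof.* Let $p$ be a square such that the four cells of $\theta_p$ lie above $Q$. Either all four are in components earlier than that of $Q$, or all four are on runners greater than that of $Q$. On these four cells $R$, the function $g_{RQ}$ then depends only on the runner, or only on the component, respectively. So $\langle\varepsilon_Q,\theta_p\rangle=1=\langle\theta_p,\varepsilon_Q\rangle$. With (2), this proves the first statement.

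Put $O=L_Q-V_Q$ and $V^*=\zeta_QV_{-\varepsilon_Q}$. By (9),
$$V^*(z)V_Q(y)+V_Q(y)V^*(z)=\delta(z,y).$$

Let $\pi$ be a nonempty staircase from $Q$. The vector $\alpha_\pi$ is supported above $Q$. It has one entry $+1$ on the runner of $Q$ and one in the component of $Q$. Its other entries are at cells diagonal to $Q$, and they sum to $-1$. Hence $\langle\alpha_\pi,\varepsilon_Q\rangle=1$ and $\langle\varepsilon_Q,\alpha_\pi\rangle=-1$.

By Proposition 7, it follows that $O$ anticommutes with $V_Q$ and $V^*$, and that
$$S_Q=\operatorname{Res}\,O(z)V^*(z).$$
The modes of $L_Q$ anticommute with one another by the wedge relations, and those of $V_Q$ do so by (9). Hence the modes of $O$ anticommute with one another. Therefore $[S_Q,V_Q(y)]=O(y)$ and $[S_Q,O(y)]=0$, which proves the second statement. ∎

Call a degree-preserving linear or semilinear map *unitriangular* if it sends each $|\lambda\rangle$ to $|\lambda\rangle$ plus a combination of states $\prec\lambda$. The following maps are unitriangular.

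- $\Psi$, by (M1).
- $\Psi_0$, because in each off-diagonal term the partition in the lowest changed cell grows.
- $\exp(S_Q)$, because $S_Q=\operatorname{Res}\,OV^*$ fixes the cells below $Q$ and removes a bead from $M_Q$.

For a unitriangular map $X$, let $X^{[Q]}$ keep only the matrix entries between states that agree on all cells below $Q$. Then $(XX')^{[Q]}=X^{[Q]}X'^{[Q]}$. Define
$$\phi_{Q,b}|\lambda\rangle=\overline{\eta_{Q,b}(N(\lambda))}\;\psi_{Q,b}|\lambda\rangle.$$

**Lemma 9.** *Both $X=\Psi$ and $X=\Psi'$ satisfy $X^{[Q]}\phi_{Q,b}=L_{Q,b}X^{[Q]}$.*

*Proof.* Let $u=u_{Q,o_Q+b}$. By reversal, $\Psi(|\lambda\rangle u)$ is a unit times $L_{Q,b}\Psi|\lambda\rangle$. Project onto the states that agree with $\lambda$ below $Q$. By Lemma 4(a) and (c),
$$L_{Q,b}\Psi^{[Q]}|\lambda\rangle=\eta\;\Psi^{[Q]}\psi_{Q,b}|\lambda\rangle$$
for some unit $\eta$. If $\psi_{Q,b}|\lambda\rangle=0$, we are done. Otherwise, comparing leading terms using (M1) and (6) gives $\eta=\eta_{Q,b}(N(\lambda))$. This proves the lemma for $\Psi$.

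The semilinear map $\Psi_0^{[Q]}$ fixes $A_P$ for $P\le Q$. For $P>Q$ it sends $A_P$ to $\sum_{R\ge Q}\overline\gamma_{PR}A_R$. Because $\overline\gamma\gamma=1$, these last alphabets are unchanged by the substitution in $V_Q$. The remark after (6) therefore gives
$$\Psi_0^{[Q]}\sum_b\phi_{Q,b}z^b=V_Q(z)\,\Psi_0^{[Q]}.$$
Finally, $\Psi'^{[Q]}=\exp(S_Q)\big(\prod_{P>Q}\exp(S_P)\big)\Psi_0^{[Q]}$. Lemma 8 now proves the statement for $\Psi'$. ∎

We now prove (5). The map $D=\Psi'^{-1}\Psi$ is linear and unitriangular. By Lemma 9, $D^{[Q]}$ commutes with all $\phi_{Q,b}$.

Suppose $\lambda$ has $M_Q=\mathbb Z_{<n}$. Then $D^{[Q]}|\lambda\rangle$ is killed by every $\phi_{Q,b}$ with $b<n$. So each state in it has $M_Q\supseteq\mathbb Z_{<n}$, and triangularity forces equality.

Every state is obtained from such a $\lambda$ by applying operators $\phi_{Q,b}$, up to a unit. Hence $D^{[Q]}$ never changes cell $Q$. In other words, $D$ has no nonzero entry between two states whose lowest differing cell is $Q$. This holds for every $Q$, so $D=1$. This proves (5) and Theorem 2. ∎

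## 7. Proof of Theorem 1

### The operator of one square

Let $p=(i,k)$ be a square and put $Q=(i-1,k)$. Let $S^p$ be the term of $S_Q$ with shift $\theta_p$. It comes from the staircase with the single corner $(i,k-1)$. Since $\zeta_Q\zeta_{i,k-1}=-v^{-2|Q|}$,
$$S^p=(v-v^{-1})\,[z^{-2}]\,V_{\theta_p}(v^{|Q|}z).$$
Evaluating on basis vectors gives $\chi_{\theta_p}(N)=\zeta_Q^{\theta_p\cdot N}$. Put
$$\mathbf a=v^{-1}\varepsilon_{i,k}+v\,\varepsilon_{i-1,k-1}-\varepsilon_{i,k-1}-\varepsilon_{i-1,k}.$$
Then $V_{\theta_p}(v^{|Q|}z)$ multiplies by $H[z\,\mathbf a\cdot A]$ and shifts $A$ by $-\gamma\overline{\mathbf a}/z$. With $[2]_v=v+v^{-1}$, direct substitution gives
$$\mathbf a\cdot A=[2]_vY_{i,k}-Y_{i,k-1}-Y_{i,k+1},\qquad \Gamma\mathbf a=[2]_v\,\varepsilon_{i,k}-\varepsilon_{i-1,k}-\varepsilon_{i+1,k}.\tag{10}$$
The second vector is bar invariant, so $\gamma\overline{\mathbf a}=\mathbf a$. Hence $V_{\theta_p}(v^{|Q|}z)$ is the value at $q=v$ of the operator
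$$X^q_p(z)\,f\,t^N=\big((-1)^{i-1}z\big)^{\theta_p\cdot N}\,K^q(z)E(z)f\;t^{N+\theta_p}.$$
Here $E(z)=\sum E_cz^c$ and $K^q(z)f=H\big[[2]_q\,zY_{i,k}\big]\,f\big(Y_{i,k}-[2]_q/z\big)$.

Put $B(z)=\sum B_az^a$. Then $B(qz)B(q^{-1}z)=(1-q^{-2})K^q(z)$. Using $B_aB_b=-B_{b-1}B_{a+1}$, we obtain
$$(q-q^{-1})K^q(z)=\sum_{a,b}q^{a-b+1}B_aB_bz^{a+b}=\sum_{a\ge b}\big(q^{a-b+1}-q^{-(a-b+1)}\big)B_aB_bz^{a+b}.$$
Therefore
$$(q-q^{-1})\,[z^{-2}]X^q_p(z)=Z_p(q)-Z_p(q^{-1}),\qquad S^p=Z_p(v)-Z_p(v^{-1}).\tag{11}$$
In the basis $s_\lambda(Y)t^N$, the entries of $Z_p(q)$ lie in $q\mathbb Z[q]$. In particular $\Psi_0Z_p(v)=Z_p(v^{-1})\Psi_0$.

### Commutation

Let $p=(i,k)$ and $p'=(i',k')$ be non-adjacent squares, possibly equal. The product $X_p^q(z)X_{p'}^{q'}(y)$ is its normal ordered product times
$$\begin{cases}\prod_{\epsilon,\epsilon'=\pm1}(z-q^{\epsilon}q'^{\epsilon'}y)&\text{if }p=p',\\ (-1)^{i-1}(z-y)&\text{if }|i-i'|=|k-k'|=1,\\ 1&\text{otherwise.}\end{cases}$$
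Each of these is a polynomial, and is unchanged when $(p,q,z)$ and $(p',q',y)$ are exchanged. So the two series commute. Apply (11) and keep the terms of positive degree in both $q$ and $q'$. This shows that $Z_p(q)$ and $Z_{p'}(q')$ commute.

### The canonical bases

Let $W$ be the span of the members of the block with charge in $N(\mu)+\sum_p\mathbb N\theta_p$. By Theorem 2 and (2), $W$ is stable under the bar involution. It therefore has its own canonical bases, and by uniqueness it contains $G^\pm(\mu)$. This proves (a).

Let $\mathcal P$ be a set of pairwise non-adjacent squares. Let $W'\subseteq W$ be spanned by the members for which $m_p>0$ for some $p\notin\mathcal P$. It is also bar stable. If the sum (2) contains more than one square, it contains two adjacent squares. So only the terms $S^p$ with $p\in\mathcal P$ survive on $W/W'$.

Put $Z(q)=\sum_{p\in\mathcal P}Z_p(q)$. By Theorem 2, (11) and the commutation just proved, the bar involution on $W/W'$ is
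$$\exp\big(Z(v)-Z(v^{-1})\big)\Psi_0=\exp\big(Z(v)\big)\,\Psi_0\,\exp\big(-Z(v)\big).$$
Hence the vector
$$\operatorname{sgn}(\mu)\exp\big(Z(v)\big)\,s_\mu(Y)\,t^{N(\mu)}$$
is bar invariant in $W/W'$. It differs from $|\mu\rangle$ by a combination of states with coefficients in $v\mathbb Q[v]$. So does the image of $G^+(\mu)$.

The two vectors are equal. Otherwise the coefficient of the largest state in their difference would be a nonzero bar invariant element of $v\mathbb Q[v]$. This proves (b) for $d^+$.

For $d^-$, replace (10) by
$$\mathbf a\cdot A=[2]_vY^-_{i-1,k-1}-Y^-_{i,k-1}-Y^-_{i-2,k-1},$$
$$\overline\Gamma^{-1}\mathbf a=[2]_v\,\varepsilon_{i-1,k-1}-\varepsilon_{i-1,k}-\varepsilon_{i-1,k-2}.$$
The same calculations give $S^p=Z_p^-(v)-Z_p^-(v^{-1})$ and the same commutation property. With $Z^-=\sum_{p\in\mathcal P}Z_p^-$, the bar involution on $W/W'$ is
$$\exp\big(-Z^-(v^{-1})\big)\,\Psi_0\,\exp\big(Z^-(v^{-1})\big).$$
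Since $s_\mu(Y^-)\equiv s_\mu(A)$ modulo $v^{-1}$, the same uniqueness argument applies. Part (c) follows from (a) and (b). ∎

### Pfaffian form

Put $n=-2-\theta_p\cdot N$ and $x_r=a_r+2m-r$. Then
$$\frac{Z_p(q)^m}{m!}\,f\,t^N=(-1)^{(i-1)mn}\!\!\sum_{a_1\ge\dots\ge a_{2m}}\!\!\operatorname{Pf}\big(q^{x_r-x_{r'}}E_{n+1-x_r-x_{r'}}\big)_{r<r'}\;B_{a_1}\cdots B_{a_{2m}}f\;t^{N+m\theta_p}.\tag{12}$$
Indeed, each application of $Z_p$ lowers $n$ by $4$. So the factor occupying positions $r,r+1$ contributes $q^{x_r-x_{r+1}}E_{n+1-x_r-x_{r+1}}$, with $x_r>x_{r+1}$. The $E_c$ commute with each other and with the $B_a$, and $B_{a_1}\cdots B_{a_{2m}}$ is alternating in the $x_r$. Sorting the $x_r$ gives (12).

### The remaining coefficients

Use the basis $s_\lambda(Y)t^N$ of a Rouquier block. Decompose $\exp(S_{Q_1})\cdots\exp(S_{Q_{el}})=\sum_{\mathbf m\ge0}U_{\mathbf m}$ according to the shift $\sum m_p\theta_p$. Decompose the map $s_\mu(Y)t^{N(\mu)}\mapsto\operatorname{sgn}(\mu)G^+(\mu)$ in the same way as $\sum G_{\mathbf m}$.

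By Theorem 1, $G_0=1$. The other $G_{\mathbf m}$ have entries in $v\mathbb Z[v]$. Bar invariance therefore gives
$$G_{\mathbf m}=\Big(\sum_{0\ne\mathbf m'\le\mathbf m}U_{\mathbf m'}\,\overline{G_{\mathbf m-\mathbf m'}}\Big)_{>0}\qquad(\mathbf m\neq0).$$
Here the bar acts on matrix entries, and the subscript keeps the positive powers of $v$. This determines every $d^+_{\lambda\mu}$ by a recursion of depth $\sum m_p$, independent of the number of rim hooks.

## 8. Comparison with earlier formulas, and examples

**Equal multicores.** If all $m_p=0$, Theorem 1 says that $d^+_{\lambda\mu}$ is $\operatorname{sgn}(\lambda)\operatorname{sgn}(\mu)$ times the coefficient of $s_\lambda(A)$ in $s_\mu(Y)$. Expand successively for $k=1,\dots,l$, using $Y_{i,k}=A_{i,k}-vA_{i-1,k}+vY_{i,k+1}$. In terms of Littlewood–Richardson coefficients, this gives
$$d^+_{\lambda\mu}=v^{\sum(k-i)(|\lambda_{i,k}|-|\mu_{i,k}|)}\sum\prod_{i,k}c^{\nu_{i,k}}_{\mu_{i,k},\,\rho_{i,k}}\;c^{\nu_{i,k}}_{\alpha_{i,k},\,\beta_{i,k},\,\rho_{i,k+1}}\;c^{\lambda_{i,k}}_{\beta_{i,k},\,\alpha'_{i+1,k}}.$$
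The sum is over arrays of partitions $\alpha,\beta,\rho,\nu$ with $\alpha_{0,k}=\alpha_{e,k}=\rho_{i,1}=\rho_{i,l+1}=\emptyset$.

For $e$-regular $\mu$ this is Lyle's theorem. For general $\mu$, its value at $v=1$ is the formula conjectured in the introduction of [L2]. For $l=1$, the functions $s_\mu(Y)$ and $s_\mu(Y^-)$ are the functions $\eta_\mu$ and $\psi_\mu$ of [LM], and we recover their main theorem.

**Lyle's definition.** Lyle imposes (1) only for $j=i-1$. For a member with $\operatorname{hk}\lambda\ge1$, this is equivalent to (1). We check that the two definitions agree for every block containing such a member. In the other blocks a multicore determines the multipartition, so her conjecture is trivial there.

Suppose such a block satisfies her condition, but some member $\lambda$ violates (1). Then $\operatorname{hk}\lambda=0$, and $\Delta_k:=N_{i,k}-N_{j,k}\le-2$ for some $i>j$ and some $k$. The sum $\sum_m\Delta_m$ is a block invariant, so it is non-negative. Hence some $\Delta_m\ge1$.

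Adding $\varepsilon_{i,k}-\varepsilon_{j,k}-\varepsilon_{i,m}+\varepsilon_{j,m}$ to $N$ gives the charge of a member of the block with $h=\Delta_m-\Delta_k-2\ge1$ hooks. That member satisfies (1). From $\Delta_m-2\ge h-1\ge0$ we get $h\ge2$. Then $\Delta_k+2\ge h-1\ge1$, a contradiction.

**Two examples.** Take $e=l=2$ and $\mathbf s=(1,1)$. Write $\varrho_r=(r,r-1,\dots,1)$ and $D_k=A_{1,k}-vA_{0,k}$. Then $Y_{1,2}=D_2$ and $Y_{1,1}=D_1+vD_2$. If $\mu$ is a multicore, then
$$Z_p(v)\,t^N=\sum_{a\ge b\ge0}(-1)^{n-a-b}\,v^{a-b+1}\,s_{(a,b)}(D_2)\,e_{n-a-b}(D_1+vD_2)\;t^{N+\theta_p}.$$

For $\mu=(\varrho_3,\emptyset)$ we have $n=2$, and Theorem 1 gives
$$G^+(\mu)=t^N+v\big(e_2(D_1)+e_2(D_2)\big)t^{N+\theta_p}+v^4\,t^{N+2\theta_p}.$$
Its eight terms agree with the direct expansion of $f_1^{(3)}f_0^{(2)}f_1|\emptyset,\emptyset\rangle$.

For $\mu=(\varrho_7,\varrho_1)$ we have $n=4$. Setting $D_1=0$ in the sum gives $v\,s_{(2,2)}(D_2)+v^3e_4(D_2)$. The coefficient of $s_{(1,1)}(A_{1,2})\,s_{(2)}(A_{0,2})$ yields
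$$d^+_{\lambda\mu}=v^3+v^5\qquad\text{for }\lambda=\big(\varrho_5,(5,4,2,2,1)\big).$$
All the coefficients computed in [LM] and [L2] are monomials. This example shows that coefficients between different multicores need not be.
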